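\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amssymb}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\begin{document}

\title[Ising chains at arbitrary temperatures]{Exact heat flux and heat statistics of coupled Ising chains at arbitrary temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lavrentovich and Zia computed the steady energy flux $F(x)$ near the junction of a hot and a cold Glauber Ising chain when the hot temperature $T_h$ is infinite. We remove this restriction and also go beyond the mean flux. For an open chain with any temperature profile, we express the cumulant generating function of the heat crossing any bond as a single explicit integral. For the junction this gives $F(x)$ for all $0\le T_c<T_h\le\infty$. We prove Lavrentovich's conjecture that the flux decays as $e^{-|x|/\xi}/\sqrt{|x|}$ in both baths, and we find the amplitudes. At $T_c=0$ we show that $F(x)\sim2/(\pi x^3)$ for every $T_h>0$, contrary to an earlier reading of simulations. In that regime all cumulants of the heat current far from the junction are independent of $T_h$ to leading order and are generated by a trilogarithm.
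\end{abstract}

\maketitle

\section{Introduction}

A system in contact with several heat baths settles into a state that carries energy currents, and no general principle determines these currents or their fluctuations. Exactly solvable examples are therefore valuable. The Ising chain with Glauber dynamics \cite{Glauber} is a natural candidate, since its correlation functions obey closed equations and its generator is quadratic in fermions \cite{Felderhof}.

Most solved versions with two temperatures are translation invariant. The chain with alternating temperatures was treated in \cite{RaczZia,MZS}. The full statistics of the exchanged heat is known for a pair of spins \cite{CornuBauer}, for a ring in which every spin feels both baths \cite{CornuHilhorst}, and for the alternating ring \cite{BauerCornu}. The solutions on rings rely on a spatial Fourier transform. For inhomogeneous rates, the domain walls are known to form a Pfaffian point process \cite{GTZ}, but this describes configurations and not transferred heat.

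Less is known about two half-chains at temperatures $T_h>T_c$ joined at a point. Lavrentovich and Zia \cite{LZ}, and in more detail Lavrentovich \cite{Lav}, found the mean flux $F(x)$ into the bath of spin $x$ for $T_h=\infty$. It decays exponentially for $T_c>0$ and as $x^{-3}$ for $T_c=0$. For finite $T_h$, reference \cite{Lav} gives a formal solution containing undetermined boundary functions and leaves three questions. Is the decay of the form $Ae^{-|x|/\xi}/\sqrt{|x|}$ in both baths, as conjectured there from simulations? How does $A$ depend on the temperatures? What happens at $T_c=0$, where the simulations suggested that the $x^{-3}$ law is lost? Fluctuations were computed by Farago and Pitard \cite{FP1,FP2} for the energy injected by one randomly flipping spin into a chain at zero temperature. This corresponds to the corner $T_h=\infty$, $T_c=0$.

We answer the three questions by solving a more general problem, in which every spin has its own temperature and we seek all cumulants of the heat crossing an arbitrary bond. As in \cite{CornuHilhorst,BauerCornu,FP1}, we start from the largest eigenvalue of a free-fermion operator, and as in \cite{FP1} we write it as an integral of the logarithm of a characteristic polynomial. The new step is the evaluation of this polynomial for an arbitrary profile. At each frequency, the whole chain on one side of a bond reduces to one complex amplitude and one effective occupation number. The result resembles the counting formulas for coherent conductors \cite{LL} and harmonic chains \cite{SaitoDhar}.

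Section~\ref{sec:model} defines the model. In section~\ref{sec:general} we derive the generating function (\ref{eq:main}) and a Landauer formula (\ref{eq:landauer}) for the mean fluxes. Section~\ref{sec:junction} gives the flux (\ref{eq:flux}) near the junction. In section~\ref{sec:asymp} we prove one uniform asymptotic formula, (\ref{eq:uniform}), which contains both the exponential and the power-law decay. Section~\ref{sec:fluct} treats the fluctuations in the infinite chain, and section~\ref{sec:final} lists what remains open.

\section{The Model \label{sec:model}}

Take $N\ge2$ spins $\sigma_x=\pm1$ with energy $\mathcal H=-\sum_{x=1}^{N-1}\sigma_x\sigma_{x+1}$, in units with $J=k_B=1$. Spin $x$ is coupled with strength $\nu_x>0$ to a bath at inverse temperature $\beta_x\in[0,\infty]$. We write
\begin{equation}
\fl \gamma_x=\tanh2\beta_x,\qquad u_x=\tanh\beta_x,\qquad
n_x=\frac1{e^{4\beta_x}-1}=\frac{1-\gamma_x}{2\gamma_x}=\frac{(1-u_x)^2}{4u_x}.
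\end{equation}
Thus $n_x$ is the Bose factor at the energy $4$ of a pair of domain walls. Spin $x$ flips at the rate
\begin{equation}
w_x=\frac{\nu_x}2\left[1-\sigma_x(\ell_x\sigma_{x-1}+r_x\sigma_{x+1})\right],
\end{equation}
where $\ell_x=r_x=\gamma_x/2$ for $1<x<N$, $(\ell_1,r_1)=(0,u_1)$ and $(\ell_N,r_N)=(u_N,0)$. For $\nu_x=1$ these are the rates and open boundary conditions of \cite{Lav}, where $u$ is called $\omega$.

We assume that at least one bath has positive temperature. The spin attached to it can flip in every configuration, and every spin can copy a neighbour at a positive rate. Any configuration can then be built by passing values outwards from that spin, so the dynamics is irreducible. We denote by $F(x)$ the stationary rate at which bath $x$ gains energy.

Let $4Q_m(t)$ be the energy put into the bond $(m,m+1)$ by flips of spin $m$ up to time $t$. Each such flip adds $\sigma_m\sigma_{m+1}/2$ to $Q_m$, with the spins read before the flip. The net heat drawn from the baths $1,\ldots,m$ differs from $4Q_m$ by the change in energy of the first $m-1$ bonds, which is bounded. Our object is
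\begin{equation}
\mu_m(\lambda)=\lim_{t\to\infty}t^{-1}\ln\langle e^{\lambda Q_m(t)}\rangle .
\end{equation}
The mean current $j_m$ and the flux are
\begin{equation}
j_m=4\mu_m'(0),\qquad F(x)=j_{x-1}-j_x,\qquad j_0=j_N=0. \label{eq:Fj}
\end{equation}

Let $X_x$ be the operator that flips spin $x$. The generator is $\sum_x\mathcal L_x$, with $\mathcal L_x=w_x(X_x-1)$. Put $Z=\sigma_m\sigma_{m+1}$. Counting $Q_m$ replaces $w_mX_m$ by $w_me^{\lambda Z/2}X_m$. Since $Z$ anticommutes with $X_m$ and commutes with $X_x$ for $x<m$, the tilted generator is
\begin{equation}
\mathcal L(\lambda)=e^{\lambda Z/4}\Big(\sum_{x\le m}\mathcal L_x\Big)e^{-\lambda Z/4}+\sum_{x>m}\mathcal L_x . \label{eq:tilt}
\end{equation}
By the Perron--Frobenius theorem, for real $\lambda$ and any initial state, $\mu_m(\lambda)$ is the eigenvalue of $\mathcal L(\lambda)$ with the largest real part. It is simple, hence analytic in $\lambda$, and its derivatives at zero are the growth rates of the cumulants of $Q_m$. By the G\"artner--Ellis theorem \cite{DZ}, its Legendre transform is the large deviation function of $Q_m/t$.

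\section{Heat Statistics for an Arbitrary Temperature Profile \label{sec:general}}

We first reduce $\mu_m$ to a determinant. The Jordan--Wigner operators
\begin{equation}
\psi_x=\sigma_x\prod_{y<x}X_y,\qquad \chi_x=\psi_xX_x
\end{equation}
anticommute with one another. They satisfy $\psi_x^2=1$, $\chi_x^2=-1$, $\psi_x\chi_x=X_x$ and $\chi_x\psi_{x+1}=\sigma_x\sigma_{x+1}$. Therefore
\begin{equation}
\mathcal L_x=\frac{\nu_x}2\left[\psi_x\chi_x-1+(\ell_x\chi_{x-1}+r_x\psi_{x+1})(\psi_x-\chi_x)\right].
\end{equation}
Commutation with $\mathcal L_x$ acts on the operators $\sum_y(p_y\psi_y+q_y\chi_y)$ as a linear map $M_x$. It involves only four coefficients:
\begin{eqnarray}
M_x:\ (q_{x-1},p_x,q_x,p_{x+1})\mapsto\nu_x\,(\ell_xg,\ f-q_x,\ -f-p_x,\ r_xg), \label{eq:Mx}\\
g=p_x+q_x,\qquad f=\ell_xq_{x-1}-r_xp_{x+1}. \nonumber
\end{eqnarray}
Commutation with $Z$ sends $(q_m,p_{m+1})$ to $2(p_{m+1},q_m)$. So commutation with $\mathcal L(\lambda)$ is the $2N\times2N$ matrix
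\begin{equation}
M(\lambda)=B\Big(\sum_{x\le m}M_x\Big)B^{-1}+\sum_{x>m}M_x ,
\end{equation}
where $B$ multiplies $q_m\pm p_{m+1}$ by $e^{\pm\lambda/2}$ and fixes the other coordinates.

The spectrum of $\mathcal L(\lambda)$ follows by the usual free-fermion argument \cite{LSM,Prosen}. The matrix $M(\lambda)$ is antisymmetric with respect to the anticommutator, so its eigenvalues form pairs $\pm\varepsilon_k$, $k=1,\ldots,N$. If they are distinct, the eigenvectors can be normalized to canonical fermion pairs $d_k^\pm$. The traceless part of $\mathcal L(\lambda)$ then equals $\sum_k\varepsilon_k(d_k^+d_k^--\frac12)$, because the difference is traceless and commutes with every $\psi_x$ and $\chi_x$. The eigenvalues of $\mathcal L(\lambda)$ are thus $\frac12\sum_k(\pm\varepsilon_k)-\frac12\sum_x\nu_x$, with all choices of signs. By continuity among quadratic operators, this also holds when eigenvalues coincide. Hence
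\[
\mu_m(\lambda)=\frac12\sum_k|\re\varepsilon_k|-\frac12\sum_x\nu_x .
\]
As $\Omega\to\infty$ we have $\int_{-\Omega}^{\Omega}\ln|1+\varepsilon/(i\omega)|\,\mathrm d\omega\to\pi|\re\varepsilon|$. Together with $\mu_m(0)=0$, this gives
\begin{equation}
\mu_m(\lambda)=\frac1{4\pi}\lim_{\Omega\to\infty}\int_{-\Omega}^{\Omega}\ln\left|\frac{\det[M(\lambda)+i\omega]}{\det[M(0)+i\omega]}\right|\mathrm d\omega . \label{eq:logdet}
\end{equation}

To evaluate the ratio we need two sequences. Fix a real $\omega\ne0$ and put $\omega_x=\omega/\nu_x$ and $z_x=1+i\omega_x$. Starting from $\zeta_{N+1}=a_{N+1}=0$, define for $x=N,\ldots,2$
\begin{eqnarray}
\fl \zeta_x=\frac{\ell_x}{\Delta_x},\qquad \Delta_x=z_x-r_x\zeta_{x+1},\qquad\rho_x=\re\zeta_x, \label{eq:zeta}\\
\fl a_x=\frac{\frac12(1-\ell_x-r_x)(1-\ell_x+r_x-2r_x\rho_{x+1})+r_x^2a_{x+1}}{|\Delta_x|^2}. \label{eq:a}
\end{eqnarray}
By induction $\re\Delta_x\ge1-r_x\ge\ell_x$ and $\omega^{-1}\im\Delta_x\ge1/\nu_x$, and so
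\begin{equation}
|\zeta_x|<1,\qquad\rho_x\ge0,\qquad\omega\im\zeta_x\le0,\qquad a_x\ge0. \label{eq:signs}
\end{equation}
Set $C_x=|1-\zeta_x|^2-2a_x$. Expanding $|\Delta_x-\ell_x|^2$ shows that (\ref{eq:a}) is equivalent to
\begin{equation}
|\Delta_x|^2C_x=r_x^2C_{x+1}+\omega_x^2-2\omega_xr_x\im\zeta_{x+1}. \label{eq:C}
\end{equation}
Thus $C_x>0$, and hence $a_x<2$. Inserting this in the recursions gives
\begin{equation}
|\zeta_x|\le|\omega_x|^{-1},\qquad \rho_x\le\omega_x^{-2},\qquad a_x\le\omega_x^{-2}. \label{eq:large}
\end{equation}
When necessary we give these quantities a superscript $R$. Their mirror images, with superscript $L$, are defined for $x=1,\ldots,N-1$ by starting at the left end and exchanging $\ell$ with $r$.

We now eliminate variables from the equations $(M-\varepsilon)v=0$, where $\varepsilon=-i\omega$ and $v$ lists the coefficients $p_y,q_y$. Let $x>m$, and regard $(q,p)=(q_{x-1},p_x)$ as given. We claim that the rows $q_x,p_{x+1},\ldots,q_N$ determine these remaining variables uniquely, and that $M_x$ then contributes
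\begin{equation}
\Sigma_x(q,p)=\varepsilon\left(\frac{\bar\zeta_xD}{C_x},\ p-\frac D{C_x}\right),\qquad D=\zeta_xq+p, \label{eq:Sigma}
\end{equation}
to the rows $(q_{x-1},p_x)$.

Assume the claim for $x+1$. Mark the quantities of that site by primes, omit the index $x$ on coefficients, and put $\hat\varepsilon=\varepsilon/\nu_x=-i\omega_x$. By (\ref{eq:Mx}), the rows $p_{x+1}$ and $q_x$ become
\begin{equation}
D'=rC'g/\hat\varepsilon,\qquad -f-p+r\bar\zeta'g=\hat\varepsilon q_x . \label{eq:rows}
\end{equation}
For $x=N$ we have $r=0$ and only the second equation is present, which starts the induction. Substitute $q_x=g-p$ and $p_{x+1}=D'-\zeta'q_x$ in the second equation. The result is
\[
\left[r^2C'/\hat\varepsilon+r(\bar\zeta'-\zeta')-\hat\varepsilon\right]g=\ell q+(1-\hat\varepsilon-r\zeta')p=\Delta D .
\]
By (\ref{eq:C}) the bracket equals $|\Delta|^2C/\hat\varepsilon\ne0$. The solution is therefore unique, with $g=\hat\varepsilon D/(\bar\Delta C)$. The first output of $M_x$ is $\nu\ell g=\varepsilon\bar\zeta D/C$. By (\ref{eq:rows}), the second is $\nu(f-q_x)=\varepsilon p-\nu\bar\Delta g=\varepsilon(p-D/C)$. This proves (\ref{eq:Sigma}). The map (\ref{eq:Mx}) is invariant under reflection of the chain combined with $p\leftrightarrow q$, so the mirror statement holds on the left.

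Only the two variables $(q_m,p_{m+1})$ of the chosen bond remain. We abbreviate $\zeta_L=\zeta^L_m$ and $\zeta_R=\zeta^R_{m+1}$, and likewise for $\rho$, $a$, $C$ and $\Sigma$. The eliminated blocks are invertible and do not depend on $\lambda$. By the Schur complement formula, $\det[M(\lambda)+i\omega]$ is a nonzero $\lambda$-independent multiple of
\begin{equation}
\fl \mathcal D(\lambda)=\frac{C_LC_R}{\varepsilon^2}\det\left(B\Lambda_LB^{-1}+\Lambda_R\right),\qquad\Lambda_{L,R}=\Sigma_{L,R}-\frac\varepsilon2 .
\end{equation}
At $\lambda=0$, equation (\ref{eq:Sigma}) and its mirror image give
\[
\fl \Lambda_L+\Lambda_R=\varepsilon
\left(\begin{array}{cc}-1&\bar\zeta_R\\ \bar\zeta_L&-1\end{array}\right)
\left(\begin{array}{cc}1/C_L&0\\0&1/C_R\end{array}\right)
\left(\begin{array}{cc}1&\zeta_L\\ \zeta_R&1\end{array}\right),
\]
so $\mathcal D(0)=|1-\zeta_L\zeta_R|^2$. For general $\lambda$ we pass to the coordinates $q_m\pm p_{m+1}$, in which $B$ is diagonal. With $\phi=\frac12(1-|\zeta|^2)+i\im\zeta$ we find
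\[
\fl \Lambda_L=\frac\varepsilon{C_L}\left(\begin{array}{cc}-\phi_L&-a_L\\-a_L-2\rho_L&-\bar\phi_L\end{array}\right),\qquad
\Lambda_R=\frac\varepsilon{C_R}\left(\begin{array}{cc}-\phi_R&a_R\\a_R+2\rho_R&-\bar\phi_R\end{array}\right).
\]
Since $4|\phi|^2=|1-\zeta|^2|1+\zeta|^2=(C+2a)(C+2a+4\rho)$, it follows that
\begin{eqnarray}
\fl \mathcal D(\lambda)=\frac{C_R(C_L+4a_L+4\rho_L)+C_L(C_R+4a_R+4\rho_R)}4+2\re(\phi_L\bar\phi_R)\nonumber\\
+\,a_L(a_R+2\rho_R)\,e^\lambda+a_R(a_L+2\rho_L)\,e^{-\lambda}. \label{eq:D}
\end{eqnarray}
The first line is independent of $\lambda$. It is positive by (\ref{eq:signs}), because $\im\zeta_L$ and $\im\zeta_R$ have the same sign.

Inserting $\mathcal D(\lambda)/\mathcal D(0)$ in (\ref{eq:logdet}), we arrive at our main formula. For every temperature profile, every bond and every real $\lambda$,
\begin{equation}
\mu_m(\lambda)=\frac1{4\pi}\int_{-\infty}^\infty\ln\left[1+P_+(e^\lambda-1)+P_-(e^{-\lambda}-1)\right]\mathrm d\omega, \label{eq:main}
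\end{equation}
where
\begin{equation}
P_+(\omega)=\frac{a_L(a_R+2\rho_R)}{|1-\zeta_L\zeta_R|^2},\qquad
P_-(\omega)=\frac{a_R(a_L+2\rho_L)}{|1-\zeta_L\zeta_R|^2}. \label{eq:P}
\end{equation}
Equation (\ref{eq:D}) shows that $P_\pm\ge0$ and $P_++P_-<1$. Each frequency therefore contributes like a trial in which one quantum of energy moves right, moves left, or stays. By (\ref{eq:large}), $P_\pm=\mathcal O(\omega^{-4})$ uniformly in $N$ and in the temperatures.

The argument of the logarithm is a convex combination of $1$, $e^\lambda$ and $e^{-\lambda}$. On compact subsets of the strip $|\im\lambda|<\pi/2$, the integrand is thus bounded by a constant times $P_++P_-$. This justifies differentiation under the integral and the limits taken below. In particular,
\begin{equation}
j_m=\frac1\pi\int_{-\infty}^\infty(P_+-P_-)\,\mathrm d\omega,\qquad
P_+-P_-=\frac{2(a_L\rho_R-a_R\rho_L)}{|1-\zeta_L\zeta_R|^2}. \label{eq:j}
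\end{equation}

As a check, take $N=2$ and $\nu_x=1$. Then $\mathcal D$ is a quadratic polynomial in $\omega^2$ divided by $(1+\omega^2)^2$, and (\ref{eq:main}) yields
\[
\fl (1+\mu_1)^2=\frac{1+u_1u_2}2+\frac{(1-u_1)(1+u_2)e^{\lambda/2}+(1+u_1)(1-u_2)e^{-\lambda/2}}4 .
\]
This is the eigenvalue equation of the tilted two-state chain for $\sigma_1\sigma_2$.

The meaning of $a$ becomes clear when no temperature is infinite. If $\beta_x>0$, substituting the bulk or boundary values of $\ell_x,r_x$ in (\ref{eq:a}) gives
\begin{equation}
a_x-2n_x\rho_x=|\zeta_x|^2\,(a_{x+1}-2n_x\rho_{x+1}). \label{eq:bose}
\end{equation}
Put $\delta_x=\rho_x-|\zeta_x|^2\rho_{x+1}=\ell_x[1-(\ell_x+r_x)\rho_{x+1}]/|\Delta_x|^2$, which is positive. Iterating (\ref{eq:bose}), we obtain
\begin{equation}
\fl \rho_R=\sum_{y>m}\delta^R_y\prod_{m<k<y}|\zeta^R_k|^2,\qquad
a_R=2\sum_{y>m}n_y\,\delta^R_y\prod_{m<k<y}|\zeta^R_k|^2 . \label{eq:weights}
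\end{equation}
So $n_R=a_R/(2\rho_R)$ is a weighted average of the Bose factors to the right of the bond, and $n_L=a_L/(2\rho_L)$ is one of those to the left. In these terms
\begin{equation}
\fl P_+=\mathcal T\,n_L(1+n_R),\qquad P_-=\mathcal T\,n_R(1+n_L),\qquad
\mathcal T=\frac{4\rho_L\rho_R}{|1-\zeta_L\zeta_R|^2}.
\end{equation}

Inserting (\ref{eq:weights}) and its mirror image in (\ref{eq:j}) gives $j_m=\sum_{x\le m<y}G_{xy}(n_x-n_y)$, with
\begin{equation}
\fl G_{xy}=\frac4\pi\int_{-\infty}^\infty\frac{\delta^L_x\,\delta^R_y}{|1-\zeta^L_m\zeta^R_{m+1}|^2}\prod_{x<k\le m}|\zeta^L_k|^2\prod_{m<k<y}|\zeta^R_k|^2\,\mathrm d\omega>0 .
\end{equation}
The integral converges: the recursions are continuous at $\omega=0$, and there $\zeta_L\zeta_R<1$ because some temperature is positive. It does not depend on the choice of $m$ with $x\le m<y$, since at every bulk site $k$
\begin{equation}
\fl \frac{\zeta^L_k}{1-\zeta^L_k\zeta^R_{k+1}}=\frac{\ell_k}{z_k-\ell_k(\zeta^L_{k-1}+\zeta^R_{k+1})}=\frac{\zeta^R_k}{1-\zeta^L_{k-1}\zeta^R_k}. \label{eq:shift}
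\end{equation}
Setting $G_{yx}=G_{xy}$ and using (\ref{eq:Fj}), we conclude that
\begin{equation}
F(y)=\sum_{x\ne y}G_{xy}\,(n_x-n_y). \label{eq:landauer}
\end{equation}
This has the Landauer--B\"uttiker form \cite{Buttiker}, with conductances that depend on the profile. For example, if two temperatures are arranged along the chain in any pattern, every hot bath loses energy and every cold bath gains energy.

\section{Two Heat Baths at Arbitrary Temperatures \label{sec:junction}}

We turn to the junction of \cite{LZ,Lav}. Relabel the sites as $-N,\ldots,N$ and set $\nu_x=1$. Let $\beta_x=\beta_h$ for $x\le0$ and $\beta_x=\beta_c$ for $x\ge1$, where $0\le\beta_h<\beta_c\le\infty$. From now on all quantities are the limits $N\to\infty$ of those defined above.

Put $z=1+i\omega$ with $\omega\ne0$. In a stretch of constant temperature, (\ref{eq:zeta}) iterates the map $\zeta\mapsto\gamma/(2z-\gamma\zeta)$. On the closed unit disc its modulus is at most $(2|z|-1)^{-1}<1$, and its derivative is its square. It is therefore a contraction, with fixed point
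\begin{equation}
\zeta_b(\omega)=\frac{\gamma_b}{z+\sqrt{z^2-\gamma_b^2}},\qquad\rho_b=\re\zeta_b,\qquad b=h,c, \label{eq:zetab}
\end{equation}
where the root has positive real part. Thus $\zeta^R_x\to\zeta_c$ for $x\ge1$, and $\zeta^L_x\to\zeta_h$ for $x\le0$. On these sites (\ref{eq:bose}) gives $a^R_x=2n_c\rho^R_x$ and $a^L_x=2n_h\rho^L_x$. If $\beta_h=0$, equation (\ref{eq:a}) gives instead $a^L_x=1/(2|z|^2)$, which is the limit of $2n_h\rho_h$.

It follows that $P_\pm$ converge at every bond. By the bounds after (\ref{eq:P}), so do $\mu_m$ and all its derivatives. At the junction bond $m=0$, the difference $P_+-P_-$ tends to
\begin{equation}
\fl \Theta(\omega)=(n_h-n_c)\frac{4\rho_h\rho_c}{|1-\zeta_h\zeta_c|^2}
=\frac{2(\gamma_c-\gamma_h)}{|1-\zeta_h\zeta_c|^2}\,\frac{\rho_h}{\gamma_h}\,\frac{\rho_c}{\gamma_c}. \label{eq:Theta}
\end{equation}
The second form extends continuously to $\gamma_h=0$. We have $0<\Theta\le1$. Since $\zeta_b(0)=u_b$ and $n_h-n_c=(u_c-u_h)(1-u_hu_c)/(4u_hu_c)$,
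\begin{equation}
\Theta(0)=\frac{u_c-u_h}{1-u_hu_c}=\tanh(\beta_c-\beta_h). \label{eq:Theta0}
\end{equation}

For a bond $m\ge0$, equation (\ref{eq:j}) reads
\[
P_+-P_-=\frac{2\rho_c\,(a^L_m-2n_c\rho^L_m)}{|1-\zeta^L_m\zeta_c|^2}.
\]
By the mirror image of (\ref{eq:bose}), each step $m-1\to m$ multiplies the numerator by $|\zeta^L_m|^2$. By (\ref{eq:shift}), the whole expression is then multiplied by $|\zeta_c|^2$. The same argument applies on the hot side if $\beta_h>0$. If $\beta_h=0$, then $\rho_L=\rho_R=0$ for $m<0$. In all cases
\begin{equation}
P_+-P_-=\Theta\,|\zeta_b|^{2|m|}, \label{eq:Pm}
\end{equation}
with $b=c$ for $m\ge0$ and $b=h$ for $m\le0$.

Combining this with (\ref{eq:Fj}) and (\ref{eq:j}), we obtain the exact flux for all $0\le T_c<T_h\le\infty$:
\begin{equation}
\fl F(x)=\pm\frac1\pi\int_{-\infty}^\infty\Theta(\omega)\left(1-|\zeta_b|^2\right)|\zeta_b|^{2d-1}\,\mathrm d\omega,\qquad d=\left|x-\frac12\right| . \label{eq:flux}
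\end{equation}
Here the upper sign and $b=c$ apply for $x\ge1$, and the lower sign and $b=h$ for $x\le0$. The total current is $j_0=\pi^{-1}\int\Theta\,\mathrm d\omega$. On each side $|F|$ is a moment sequence of a positive measure on $[0,1]$, so it is completely monotone in the distance $d$.

To compare with \cite{Lav}, suppress the index $b$ and write $\zeta=e^{-\kappa-i\theta}$. Then
\begin{equation}
\gamma\cosh\kappa\cos\theta=1,\qquad\gamma\sinh\kappa\sin\theta=\omega . \label{eq:kappa}
\end{equation}
With $\eta=\cos\theta$ we have
\[
1+\omega^2=\frac{1+\gamma^2\eta^2(\eta^2-1)}{\eta^2},\qquad
\frac{\mathrm d\omega}{\mathrm d\theta}=\frac{1-\gamma^2\eta^4}{\eta^2\sqrt{1-\gamma^2\eta^2}} .
\]
At $T_h=\infty$, equation (\ref{eq:Theta}) reduces to $\Theta=\rho_c/(1+\omega^2)$. For $x\ge1$, equation (\ref{eq:flux}) then becomes
\[
F(x)=\frac4{\pi\gamma}\int_0^{\pi/2}\frac{(1-\gamma^2\eta^4)\,e^{-2\kappa x}}{1+\gamma^2\eta^2(\eta^2-1)}\,\mathrm d\theta .
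\]
By the Poisson integral formula, $-F(0)$ is the value of $\zeta_c$ at $z=2$, namely $2/\gamma-\sqrt{4/\gamma^2-1}$. These are the exact results of \cite{Lav}.

The same substitution describes the approach to equilibrium, which was also left open there. As $\gamma_h,\gamma_c\to\gamma\in(0,1)$, the measure $\Theta\,\mathrm d\omega/(n_h-n_c)$ tends to $\gamma^2\eta^2(1-\gamma^2\eta^2)^{-1/2}\mathrm d\theta$. By dominated convergence,
\begin{equation}
\fl \frac{|F(x)|}{n_h-n_c}\to\frac{4\gamma}\pi\int_0^{\pi/2}e^{-2\kappa d}\cos\theta\,\mathrm d\theta,\qquad
\frac{j_0}{n_h-n_c}\to\frac2\pi\left[\mathbf K(\gamma)-\mathbf E(\gamma)\right],
\end{equation}
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\gamma$.

\section{Energy Flux Asymptotics \label{sec:asymp}}

We now let $d\to\infty$ in bath $b$. Write $\gamma=\gamma_b$, $u=u_b$ and $s=\sqrt{1-\gamma^2}$. Fix any $\gamma_*>0$. All estimates up to (\ref{eq:uniform}) are uniform over the temperatures with $\gamma\ge\gamma_*$ and $\gamma_h\le1-\gamma_*$. This range includes $T_c=0$ and arbitrarily small temperature differences.

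The integrand in (\ref{eq:flux}) is even in $\omega$, so
\begin{equation}
|F(x)|=\frac4\pi\int_0^\infty\Theta\,\sinh\kappa\;e^{-2\kappa d}\,\mathrm d\omega . \label{eq:laplace}
\end{equation}
Put $y=\tanh\kappa$. By (\ref{eq:kappa}), $\omega^2=y^2(y^2-s^2)/(1-y^2)$, and $y$ increases from $s$ to $1$. At the lower end $\kappa=\kappa_0=-\ln u$. Changing variables gives
\begin{equation}
|F(x)|=\frac{4\,\Theta(0)\,u^{2d}}{\pi\gamma^2}\int_s^1H(y)\,W(y)\,e^{-2d(\kappa-\kappa_0)}\,\mathrm dy, \label{eq:HW}
\end{equation}
where
\[
\fl W(y)=\frac{y(2y^2-s^2)}{\sqrt{y^2-s^2}},\qquad
H(y)=\frac{\Theta(\omega)}{\Theta(0)}\,\frac{\gamma^2}{(1-y^2)^2}\left[\gamma^2-\frac{(y^2-s^2)^2}{2y^2-s^2}\right].
\]
By (\ref{eq:zetab}), $\rho_h/\gamma_h$ and $\rho_c/\gamma_c$ are jointly continuous in the parameters and $\omega$. They are at least $1/2$ at $\omega=0$ and are $\mathcal O(\omega^{-2})$ at large $\omega$. Moreover $|1-\zeta_h\zeta_c|\ge1-u_h$. So $\Theta(\omega)/\Theta(0)$ is jointly continuous and uniformly integrable in $\omega$. As $v=y-s\to0$, we therefore have, uniformly,
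\begin{equation}
H(y)\to1,\qquad\kappa-\kappa_0=\gamma^{-2}v\,[1+\mathcal O(v)] . \label{eq:local}
\end{equation}

This suggests comparing (\ref{eq:HW}) with
\begin{equation}
\fl I(\alpha)=\int_0^\infty W(s+v)\,e^{-\alpha v}\,\mathrm dv=\frac{s^3}2e^{\alpha s}\left[K_1(\alpha s)+K_3(\alpha s)\right],\qquad\alpha=\frac{2d}{\gamma^2}.
\end{equation}
The evaluation in modified Bessel functions follows from $y=s\cosh t$. At $s=0$ the right side means its limit $4/\alpha^3$. To control the comparison, note that
\[
\frac{W(s+v)}{v^2}=\frac{(1+\tau)(\tau^2+4\tau+2)}{\sqrt{1+2\tau}},\qquad\tau=\frac sv .
\]
This ratio is at least $2$ and is nonincreasing in $v$. Hence
\begin{equation}
I(\alpha)\ge4/\alpha^3,\qquad I(\alpha)\le I(\alpha/k)\le k^3I(\alpha)\quad\mbox{for }k\ge1 . \label{eq:regular}
\end{equation}

Split the integral in (\ref{eq:HW}) at a small fixed $v=v_0$. For $v>v_0$ we have $\kappa-\kappa_0\ge v_0$. That part is thus at most $e^{-(2d-1)v_0}$ times the full integral at $d=1/2$, which is uniformly bounded. The part $v>v_0$ of $I$ is exponentially small as well. Both are negligible compared with $4/\alpha^3$. For $v\le v_0$, equations (\ref{eq:local}) and (\ref{eq:regular}) bound the integral above and below by $I(\alpha)$, up to these tails and factors that tend to one as $v_0\to0$.

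Letting $d\to\infty$ and then $v_0\to0$, and using (\ref{eq:Theta0}), we have proved that
\begin{equation}
\fl |F(x)|=\frac2\pi\tanh(\beta_c-\beta_h)\,\frac{s^3u^{2d}}{\gamma^2}\,e^{\alpha s}\left[K_1(\alpha s)+K_3(\alpha s)\right][1+o(1)],\qquad\alpha=\frac{2d}{\gamma^2}, \label{eq:uniform}
\end{equation}
uniformly in the stated range. A Bessel approximation of this kind was obtained for $T_h=\infty$ by a formal expansion in \cite{LZ,Lav}.

If $0<T_b<\infty$ is fixed, then $\alpha s\to\infty$ and (\ref{eq:uniform}) becomes
\begin{equation}
\fl |F(x)|\sim A_b\,\frac{e^{-d/\xi_b}}{\sqrt d},\qquad
\xi_b=-\frac1{2\ln\tanh\beta_b},\qquad
A_b=\frac{2\tanh(\beta_c-\beta_h)}{\sqrt\pi\,\sinh2\beta_b\,\cosh^{3/2}2\beta_b}. \label{eq:conj}
\end{equation}
This proves the conjecture of \cite{Lav} in both baths. The opposite bath enters only through the factor $\tanh(\beta_c-\beta_h)$. The formula holds in the hot bath even when $T_c=0$.

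In the cold bath at $T_c=0$, equation (\ref{eq:uniform}) gives $F(x)\sim2/(\pi x^3)$ for every $T_h>0$. The hot temperature first appears at the next order. Here $\omega=\sinh\kappa\tanh\kappa=\kappa^2+\mathcal O(\kappa^4)$, so
\[
\zeta_c=1-(1+i)\kappa+\mathcal O(\kappa^2),\qquad\zeta_h=u_h+\mathcal O(\kappa^2).
\]
Then (\ref{eq:Theta}) gives
\[
\Theta=1-\frac{1+u_h}{1-u_h}\,\kappa+\mathcal O(\kappa^2)=1-e^{2\beta_h}\kappa+\mathcal O(\kappa^2),
\]
and $\sinh\kappa\,\mathrm d\omega=2\kappa^2[1+\mathcal O(\kappa^2)]\,\mathrm d\kappa$. Watson's lemma applied to (\ref{eq:laplace}) yields $F=2(\pi d^3)^{-1}[1-3e^{2\beta_h}/(2d)+\mathcal O(d^{-2})]$. Equivalently,
\begin{equation}
F(x)=\frac2{\pi(x+x_0)^3}\left[1+\mathcal O(x^{-2})\right],\qquad x_0=\frac{e^{2\beta_h}-1}2 . \label{eq:power}
\end{equation}
The power law and its coefficient thus survive at finite $T_h$, and the leading correction is a shift of the origin. The shift vanishes at $T_h=\infty$ and grows like the hot correlation length at low $T_h$. It may account for the apparent loss of the power law in the simulations of \cite{Lav}.

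\section{Fluctuations of the Heat Current \label{sec:fluct}}

At the junction bond, $P_+-P_-=\Theta$ and $P_-=e^{-\mathcal A}P_+$, where $\mathcal A=4(\beta_c-\beta_h)$. Equation (\ref{eq:main}) therefore gives the complete long-time statistics of the heat passed from the hot chain to the cold one:
\begin{equation}
\fl \mu_0(\lambda)=\frac1{4\pi}\int_{-\infty}^\infty\ln\left[1+\Theta(\omega)\,\frac{(e^\lambda-1)(1-e^{-\lambda-\mathcal A})}{1-e^{-\mathcal A}}\right]\mathrm d\omega . \label{eq:mu0}
\end{equation}
The function that fixes the mean flux thus fixes every cumulant. For $T_c>0$ the Gallavotti--Cohen symmetry \cite{LS}, $\mu_0(\lambda)=\mu_0(-\lambda-\mathcal A)$, holds frequency by frequency. The point $\beta_h=0$, $\beta_c=\infty$ is the setting of Farago and Pitard \cite{FP1}. Their adjustable flipping rate corresponds to $\nu_0$ in (\ref{eq:main}).

Finally, consider a distant bond in a cold chain at $T_c=0$. Here $a_R=0$, so $P_-=0$, and (\ref{eq:Pm}) gives
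\begin{equation}
\mu_m(\lambda)=\frac1{2\pi}\int_0^\infty\ln\left[1+\Theta\,e^{-2m\kappa}(e^\lambda-1)\right]\frac{\mathrm d\omega}{\mathrm d\kappa}\,\mathrm d\kappa .
\end{equation}
Substitute $\kappa=v/(2m)$ and multiply by $m^2$. We have $\Theta\le1$ and $\mathrm d\omega/\mathrm d\kappa\le2\kappa e^\kappa$. For $m\ge1$ the integrand is therefore dominated by a multiple of $ve^{-v/2}$, locally uniformly in $|\im\lambda|<\pi/2$. As $\kappa\to0$, we have $\Theta\to1$ and $\mathrm d\omega/\mathrm d\kappa\sim2\kappa$. Hence, for every $T_h>0$,
\begin{equation}
\fl \lim_{m\to\infty}m^2\mu_m(\lambda)=\frac1{4\pi}\int_0^\infty v\ln\left[1+(e^\lambda-1)e^{-v}\right]\mathrm dv=-\frac{\mathrm{Li}_3(1-e^\lambda)}{4\pi}, \label{eq:Li3}
\end{equation}
and all derivatives in $\lambda$ converge too. The first derivative gives $j_m\sim1/(\pi m^2)$, in agreement with (\ref{eq:power}). Since $-\mathrm{Li}_3(1-e^\lambda)=\lambda+3\lambda^2/8+\cdots$, the ratio of the variance of $Q_m$ to its mean tends to $3/4$. The $x^{-3}$ law is thus the first moment of a limiting law that does not depend on the hot temperature.

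\section{Conclusions and Outlook \label{sec:final}}

We have found the cumulant generating function of the heat crossing any bond of an open Glauber chain with arbitrary temperatures and flipping rates. For two joined chains, this extends the exact flux of \cite{LZ,Lav} from $T_h=\infty$ to all temperatures. It proves the conjectured decay in both baths, determines the amplitudes and the approach to equilibrium, and shows that the power law at $T_c=0$ is universal.

Our results for the infinite chain take $t\to\infty$ before $N\to\infty$. We have not shown that the large deviations are the same in the opposite order. We have also counted heat at one bond at a time. The variance of the heat given to a single bath, measured numerically in \cite{Lav}, requires the joint statistics of two adjacent bonds. Equation (\ref{eq:Sigma}) reduces that problem to a $4\times4$ determinant, which we have not analysed. The two-dimensional junction has no known free-fermion form and is outside the reach of this method.

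\end{document}
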